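\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{QCD prediction and unitarity bound for $\Lambda_b\to\Xi_{cc}^+D^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate $\Lambda_b\to\Xi_{cc}^+D^-$ by expanding QCD around $m_b=3m_c$. The transition reduces to a local six-quark operator, whose leading coefficient we obtain in closed form. With valence wave functions we find ${\cal B}(\Lambda_b\to\Xi_{cc}^+D^-)\approx8\times10^{-9}$, and at most $10^{-6}$ over the input ranges, in place of the rescattering estimate $(5.1\pm3.9)\times10^{-4}$. We also derive a unitarity inequality that holds for arbitrary soft final-state interactions, resonances included. For five-quark final states with momentum cutoffs at the hadronic scale it gives ${\cal B}\le3\times10^{-5}\,{\cal P}$, where ${\cal P}\le1$ is a $c\bar c$ annihilation probability. Five decays of $\Xi_b^0$ to $\Xi_{cc}^+$ and $\Omega_{cc}^+$ are predicted as well.
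\end{abstract}
\maketitle

\section{Introduction}

The ground-state triplet of doubly charmed baryons was completed in 2026. LHCb observed $\Xi_{cc}^+$ at 3620.0~MeV~\cite{Xicc} and $\Omega_{cc}^+$ at 3725.9~MeV~\cite{Omcc}, nine years after $\Xi_{cc}^{++}$~\cite{Xiccpp}. It remains open whether bottom-baryon decays can supply tagged samples of these states. Geng, Jin, Liu, Liu and Yu~\cite{Geng} proposed $\Lambda_b\to\Xi_{cc}^+D^-$ and obtained
\begin{equation}\label{old}
{\cal B}=(5.1\pm3.9)\times10^{-4}
\end{equation}
from hadronic loops with an intermediate $\Lambda_c^+\pi^-$. We know of no other calculation of this decay. Their amplitude is proportional to the $\Lambda_c\Xi_{cc}D$ coupling, taken to have magnitude 2.72. The recent sum-rule value 9.1~\cite{Aliev} would raise Eq.~\eqref{old} to $6\times10^{-3}$, above ${\cal B}(\Lambda_b\to\Lambda_c^+\pi^-)=4.9\times10^{-3}$ itself. A calculation that avoids far off-shell hadronic couplings is therefore needed.

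The same quark transition drives $B^0\to J/\psi\bar D^{(*)}$ and $\eta_c\bar D^{(*)}$. Eilam, Ladisa and Yang~\cite{Eilam} created the $c\bar c$ pair with a hard gluon and found branching fractions near $10^{-7}$, while $k_T$ factorization gives larger values~\cite{Li}. LHCb has since set ${\cal B}(B^0\to J/\psi\bar D^0)<1.1\times10^{-6}$ at 95\% confidence~\cite{LHCbB}. These calculations omit soft final-state interactions (FSI), which cannot be dismissed for $\Lambda_b$. The energy release is only 130~MeV, and the $\Xi_{cc}^+D^{*-}$ threshold lies 11~MeV above $m_{\Lambda_b}$. Molecules of $\Xi_{cc}$ and $\bar D^*$ have been proposed~\cite{Guo}, so a resonance could lie at the $\Lambda_b$ mass.

In this work we take the hard-gluon mechanism of Ref.~\cite{Eilam} and reduce it to a local operator, as was done for $\bar B\to D^{(*)}e^+e^-$ in Ref.~\cite{Evans}. We then bound the effect of FSI. That absorption limits resonant enhancement is familiar from dark-matter annihilation~\cite{Blum} and from optics~\cite{Miller}. Here the weak decay creates the $c\bar c$ pair in a state that QCD annihilates at a known rate, which makes the limit quantitative.

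Section~\ref{sec2} derives the operator, the amplitudes and the bound. Section~\ref{sec3} gives the numbers and a check against Ref.~\cite{Eilam}, and Sec.~\ref{sec4} concludes. The spin and color algebra is in the appendices.

\section{Formalism}\label{sec2}

The weak Hamiltonian density is
\begin{align}\label{Hw}
{\cal H}=\frac{4G_F}{\sqrt2}V\big[&c_1(\bar c_L\gamma^\mu b_L)(\bar d_L\gamma_\mu u_L)\nonumber\\
+\,&c_2(\bar d_L\gamma^\mu b_L)(\bar c_L\gamma_\mu u_L)\big],
\end{align}
with $V=V_{cb}V_{ud}^*$. We write $c_\pm=c_1\pm c_2$. We set $m_c=m$ and $m_b=3m$, and treat $m_b-3m_c$ and all residual momenta as small compared with $m$. At leading power all external quarks are then at rest, with $v=(1,\mathbf 0)$, or soft.

We first identify which parts of the amplitude are long-distance. These arise from pinch singularities. By the Coleman--Norton theorem~\cite{CN}, every line $j$ not contracted to a point at a pinch is on shell and joins vertices separated by $\lambda_jk_j$, with $\lambda_j>0$. Since the external spatial momenta vanish, momentum conservation at each vertex gives
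\begin{equation}
\sum_j\lambda_j\mathbf k_j^2=\sum_{\rm vertices}\mathbf x\cdot\Big(\sum_{\rm in}\mathbf k-\sum_{\rm out}\mathbf k\Big)=0 .
\end{equation}
Thus only heavy quarks at rest and soft light partons travel long distances. The total energy is $3m$, so the heavy content is $b$ before the weak vertex and $cc\bar c$ after it. At any order of perturbation theory, $b\to cc\bar c$ is therefore a hard subgraph. As usual, we represent it by local operators of nonrelativistic QCD (NRQCD)~\cite{BBL}. Flavor requires at least six quark fields.

This separates two kinds of FSI. The state $\Lambda_c^+\pi^-$ has momenta of 2.3~GeV and is not pinched. The sum over all such states belongs to the absorptive part of the operator coefficient, which starts at one loop. It is an $O(\alpha_s)$ correction to the tree amplitude, and the small energy release does not enhance it. The small release matters for rescattering among states that already contain $cc\bar c$, which belongs to the matrix element.

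We now calculate the tree coefficient. From here on $b$ and $c$ denote Pauli fields. Let $X$ act on the spin and color of two slots, slot 1 for $b\to c$ and slot 2 for $u\to d$, and define
\begin{equation}
[X]=c^\dagger_\alpha d^\dagger_{L\gamma}\,X_{\alpha\gamma,\beta\delta}\,u_{L\delta}\,b_\beta .
\end{equation}
The left-handed part of a heavy quark at rest is its Pauli spinor divided by $\sqrt2$. Hence Eq.~\eqref{Hw} becomes $\sqrt2G_FV[4\Pi w]$, where
\begin{equation}
\Pi=\tfrac14(1-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2),\qquad w=c_1+c_2\mathsf P ,
\end{equation}
and $\mathsf P$ swaps the two colors. The matrix $w$ equals $c_-$ on the antitriplet and $c_+$ on the sextet.

The pair comes from a gluon of momentum $2mv$, whose field $A=A^aT^a$ is purely spatial. Attaching it to a quark leg changes that field by $\delta q=-g(\slashed k-m_q)^{-1}\slashed Aq$. For $q=b,c,u,d$ the momenta are $k=mv,\,3mv,\,-2mv,\,2mv$. Using $\slashed v\slashed A=-\slashed A\slashed v$ gives
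\begin{align}
\delta b&=\frac{g}{4m}\slashed Ab, &\delta c&=\frac{g}{4m}\slashed Ac,\nonumber\\
\delta u&=\frac{g}{2m}\slashed v\slashed Au, &\delta d&=-\frac{g}{2m}\slashed v\slashed Ad
\end{align}
for the Dirac fields. Their left-handed parts are $\delta q_L=-(g/4m)\kappa_q\,\boldsymbol\sigma\cdot\mathbf A\,q_L$, with $\kappa_{b,c,u,d}=1,1,-2,2$.

Up to a sign, the gluon propagator replaces $A^{ai}$ by $gJ^{ai\dagger}/4m^2$. Here $J^{ai\dagger}=c^\dagger\sigma^iT^a\chi$, and $\chi$ creates the $\bar c$. We add the four terms and use $\boldsymbol\sigma_2\Pi=-\boldsymbol\sigma_1\Pi$ and its adjoint. The result is
\begin{gather}
{\cal H}_{3c}=C\,J^{ai\dagger}K^{ai},\qquad C=\frac{\sqrt2\,\pi\alpha_sG_FV}{m^3},\label{op}\\
K^{ai}=[k^{ai}],\nonumber\\
k^{ai}=(T_1^a-2T_2^a)\,w\,\sigma_1^i\Pi+w\,(T_1^a+2T_2^a)\,\Pi\sigma_1^i .\label{k}
\end{gather}

We first evaluate this operator without soft FSI, using $S$-wave valence wave functions. The new $d$ quark enters either the meson ($M$) or the baryon ($B$), and the spectator enters the other hadron. Appendix~\ref{appA} gives
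\begin{gather}
{\cal M}=\frac C6\,\psi_{cc}(0)\,(a_M\eta_M-a_B\eta_B),\label{amp}\\
\Gamma=\frac{p\mu}{\pi}|{\cal M}|^2 .
\end{gather}
Here $\psi_{cc}$ is the $cc$ wave function, $p$ is the decay momentum, and $\mu=E_BE_M/(E_B+E_M)$. For a pseudoscalar and a vector meson,
\begin{align}\label{a}
D:\quad&a_M=3c_1, & a_B&=4c_-,\nonumber\\
D^*:\quad&a_M=-\frac{5c_-+6c_1}{\sqrt3}, & a_B&=-2\sqrt3\,c_- .
\end{align}
Let $\psi_D$ and $\phi$ be the light-quark orbitals of the meson and the final baryon. Let $\Psi(\mathbf r_u,\mathbf r_q)$ describe the $u$ quark and the spectator $q$ around the $b$ quark. Then
\begin{align}
\eta_M&=\psi_D(0)\int d^3y\,\phi^*(\mathbf y)\Psi(0,\mathbf y),\nonumber\\
\eta_B&=\phi(0)\int d^3y\,\psi_D^*(\mathbf y)\Psi(0,\mathbf y).
\end{align}
By the Cauchy--Schwarz inequality each integral is at most $\sqrt{n_u}$, where $n_u=\int d^3y\,|\Psi(0,\mathbf y)|^2$. This is the contact density that enters the $\Lambda_b$ lifetime. Equation~\eqref{amp} is the $S$ wave. The $P$ wave, and hence the Lee--Yang parameter, is of higher order in the velocities and is not calculated here.

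We now restore the soft FSI. The NRQCD Hamiltonian is $H_0-i\hat\Gamma/2$. The Hermitian part $H_0$ contains all soft interactions and channel couplings, and we leave it arbitrary. The operator $\hat\Gamma$ describes $c\bar c$ annihilation and is a sum of non-negative terms. The color-octet spin-triplet term has the coefficient $2\,{\rm Im}f_8({}^3S_1)/m^2$, with ${\rm Im}f_8({}^3S_1)=\pi n_f\alpha_s^2/6$~\cite{BBL}. For $n_f=3$,
\begin{equation}
\hat\Gamma\ge\gamma_8\int d^3x\,J^{ai\dagger}J^{ai},\qquad\gamma_8=\frac{\pi\alpha_s^2}{m^2}.
\end{equation}

Let $|f\rangle$ be the exact final scattering state, normalized to unit flux, and normalize $|\Lambda_b\rangle$ to one. The width is then $\Gamma_f=|\int d^3x\,\langle f|{\cal H}_{3c}|\Lambda_b\rangle|^2$. The time reverse of $|f\rangle$ describes a collision with unit incoming flux, of which the fraction $\langle f|\hat\Gamma|f\rangle$ is absorbed. Therefore
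\begin{equation}
{\cal P}\equiv\gamma_8\int d^3x\,\langle f|J^{ai\dagger}J^{ai}|f\rangle\le1 .
\end{equation}
The amplitude is $C$ times the scalar product of $J^{ai}(\mathbf x)|f\rangle$ with $K^{ai}(\mathbf x)|\Lambda_b\rangle$, summed over $a$, $i$ and $\mathbf x$. The Cauchy--Schwarz inequality gives $\Gamma_f\le(|C|^2/\gamma_8)\,{\cal P}N$, that is,
\begin{gather}
\Gamma_f\le\frac{2\pi G_F^2|V|^2}{m^4}\,{\cal P}\,N,\label{bound}\\
N=\int d^3x\,\langle\Lambda_b|K^{ai\dagger}K^{ai}|\Lambda_b\rangle .\nonumber
\end{gather}
The coupling $\alpha_s$ has cancelled, and $N$ refers only to the initial state. We may take for $|f\rangle$ the normalized superposition of channels and partial waves that the decay produces. Hence Eq.~\eqref{bound} also bounds the sum over all channels with three open charm quarks. It holds for any resonance, however narrow. A resonance that concentrates the $c\bar c$ pair at the origin increases its annihilation width in the same proportion.

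To evaluate $N$ we treat $\Lambda_b$ as a three-quark state. We cut off the momenta of the charm and light quarks in $K$ at $\Lambda_1$ and $\Lambda_2$, respectively, and define $n_c=\Lambda_1^3/6\pi^2$ and $n_l=\Lambda_2^3/6\pi^2$. Appendix~\ref{appB} gives
\begin{align}\label{bound2}
\Gamma_f\le{\cal P}\,\frac{\pi G_F^2|V|^2}{8m^4}\,n_cn_l\,\big[&(37c_-^2+3c_+^2)\,n_u\nonumber\\
&+80(c_-^2+2c_+^2)\,n_l\big].
\end{align}
In the first term the weak vertex absorbs the valence $u$ quark. In the second it creates a $\bar u$, so this term is absent if the FSI act within the five-quark space $cc\bar cdq$.

\section{Numerical results and discussions}\label{sec3}

We take $m=1.5$~GeV, $\alpha_s(2m)=0.25$ and $|V|=0.040$. The leading logarithms at this scale are $c_+=r^{6/23}=0.83$ and $c_-=r^{-12/23}=1.47$, with $r=\alpha_s(m_W)/\alpha_s(2m)=0.48$. Other masses and the lifetimes are from Ref.~\cite{PDG}.

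We first test Eq.~\eqref{op} on the mesonic decays. Appendix~\ref{appB} gives
\begin{equation}\label{meson}
|{\cal M}(B^0\to\eta_c\bar D^0)|=\frac{|C|}{\sqrt6}(4c_1+3c_2)\,|\psi_B\psi_{\eta_c}\psi_D|,
\end{equation}
with all wave functions at the origin and $|\psi|^2=f^2M/12$. For $J/\psi\bar D^{*0}$ the squared spin factor is three times smaller. Reference~\cite{Eilam} uses $\alpha_s=0.266$, $c_1=1.124$, $c_2=-0.273$ and $f_{B,\eta_c,\psi,D,D^*}=180$, 335, 400, 200, 230~MeV. With these inputs and $m=1.5$~GeV we find branching fractions of $1.4\times10^{-7}$ and $6.4\times10^{-8}$. The relativistic calculation of Ref.~\cite{Eilam} gives $1.52\times10^{-7}$ and $6.46\times10^{-8}$. Our rates scale as $m^{-6}$, so the closeness is partly accidental, but it is an independent check of the normalization and of the leading relative signs.

For the baryons we use $|\psi_{cc}(0)|^2=0.039$~GeV$^3$~\cite{Baranov}. Rosner's relation~\cite{Rosner},
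\begin{equation}
n_u=\frac43\,\frac{m_{\Sigma_b^*}-m_{\Sigma_b}}{m_{B^*}-m_B}\,\frac{f_B^2m_B}{12},
\end{equation}
gives $0.009$~GeV$^3$, and we take $n_u=0.010$~GeV$^3$. Diquark--antiquark symmetry~\cite{Savage} equates $\phi$ and $\psi_D$. We take $|\phi(0)|^2=|\psi_D(0)|^2=0.010$~GeV$^3$, between the values $0.007$ and $0.016$~GeV$^3$ of $f^2M/12$ for $D$ and $B$ mesons. Setting both overlaps to their maximum gives $\eta_M=\eta_B=0.010$~GeV$^3$ and $|C|=1.54\times10^{-7}$~GeV$^{-5}$. Then
\begin{equation}\label{new}
{\cal B}(\Lambda_b\to\Xi_{cc}^+D^-)\approx8\times10^{-9}.
\end{equation}

The two terms in Eq.~\eqref{amp} partly cancel, since $3c_1=3.45$ and $4c_-=5.88$. Equation~\eqref{new} is therefore an order-of-magnitude value, with no useful lower limit. Its upper limit is firmer. Fully constructive interference would give $1.2\times10^{-7}$. If in addition $\alpha_s=0.30$, $m=1.4$~GeV and all light-quark densities are doubled, the result is $1.0\times10^{-6}$. This is still 500 times below the central value in Eq.~\eqref{old}.

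\begin{table*}[t]
\caption{Leading-order predictions without soft FSI, for equal wave functions in all channels. The last column lists the central values of Ref.~\cite{Geng}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Channel & $p$ (GeV) & $p\mu/\pi$ (GeV$^2$) & Amplitude factor, up to a sign & ${\cal B}$ & Ref.~\cite{Geng}\\ \hline
$\Lambda_b\to\Xi_{cc}^+D^-$ & 0.571 & 0.232 & $3c_1-4c_-$ & $8\times10^{-9}$ & $5.1\times10^{-4}$\\
$\Xi_b^0\to\Omega_{cc}^+D^-$ & 0.708 & 0.295 & $3c_1$ & $2\times10^{-8}$ & $1.3\times10^{-4}$\\
$\Xi_b^0\to\Xi_{cc}^+D_s^-$ & 0.729 & 0.311 & $4c_-$ & $6\times10^{-8}$ & $1.3\times10^{-4}$\\
$\Xi_b^0\to\Omega_{cc}^+D^{*-}$ & 0.383 & 0.161 & $(5c_-+6c_1)/\sqrt3$ & $6\times10^{-8}$ & --\\
$\Xi_b^0\to\Xi_{cc}^+D_s^{*-}$ & 0.400 & 0.172 & $2\sqrt3\,c_-$ & $3\times10^{-8}$ & --\\
$\Xi_b^0\to\Omega_{cc}^+D_s^-$ & 0.505 & 0.212 & $(3c_1-4c_-)V_{us}^*/V_{ud}^*$ & $4\times10^{-10}$ & $2.7\times10^{-5}$
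\end{tabular}
\end{ruledtabular}
\end{table*}

In the Cabibbo-favored decays of $\Xi_b^0$ the spectator is an $s$ quark, so each channel selects one term of Eq.~\eqref{amp} and the two cannot cancel. The results are in Table~\ref{tab}. With spin-symmetric meson orbitals, the normalization and all wave functions drop out of the ratios
\begin{equation}
\frac{{\cal B}(\Omega_{cc}^+D^{*-})}{{\cal B}(\Omega_{cc}^+D^-)}=3.1,\qquad
\frac{{\cal B}(\Xi_{cc}^+D_s^{*-})}{{\cal B}(\Xi_{cc}^+D_s^-)}=0.42 .
\end{equation}
Reference~\cite{Geng} had to assume $A_1\gg A_0$ for the $U$-spin triplet and singlet amplitudes. We can calculate them, and find the opposite ordering:
\begin{equation}
\left|\frac{A_0}{A_1}\right|=\frac{4c_-+3c_1}{4c_--3c_1}=3.8 .
\end{equation}

To bound the soft FSI we choose $\Lambda_1=m$ and $\Lambda_2=1$~GeV, the scales at which the nonrelativistic and constituent descriptions end. Then $n_c=0.057$~GeV$^3$ and $n_l=0.017$~GeV$^3$. These exceed $f^2M/12$ for the $J/\psi$ and the $B$ meson, respectively. For five-quark final states Eq.~\eqref{bound2} gives
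\begin{equation}\label{ceiling}
{\cal B}(\Lambda_b\to\Xi_{cc}^+D^-)\le3\times10^{-5}\,{\cal P},\qquad{\cal P}\le1 .
\end{equation}
The same limit applies to the sum of the Cabibbo-favored $\Xi_b^0$ channels in Table~\ref{tab}.

Even at ${\cal P}=1$, Eq.~\eqref{ceiling} is 17 times below the central value in Eq.~\eqref{old} and four times below its lower edge. The limit scales as $n_u\Lambda_1^3\Lambda_2^3$, so reaching that central value would require, for example, $\Lambda_2=2.6$~GeV. If seven-quark components of the final state are also allowed, the limit becomes $2\times10^{-4}\,{\cal P}$. At ${\cal P}=1$ this weaker limit excludes the central value but not the lower edge.

The value ${\cal P}=1$ means that every $S$-wave $\Xi_{cc}^+D^-$ collision ends in annihilation, which calls for a tuned resonance. For an undistorted wave, each of the two charm quarks forms an octet with the $\bar c$ with probability $8/9$, and a spin triplet with probability $3/4$. Neglecting hadron sizes and quark exchange, we estimate
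\begin{equation}
{\cal P}\approx\frac{p\mu}{\pi}\,\frac43\,\gamma_8\approx0.03 .
\end{equation}
The two limits are then about $1\times10^{-6}$ and $6\times10^{-6}$.

Finally we consider the yields. Reference~\cite{Geng} expects about 200 events in its all-charged chain, for $10^{12}$ $\Lambda_b$ baryons and 1\% efficiency. Under the same assumptions Eq.~\eqref{new} gives $3\times10^{-3}$ events, and Eq.~\eqref{ceiling} allows at most about 12. A signal in such a sample would point to a $cc\bar cdd$ resonance near $m_{\Lambda_b}$. A signal at the level of Eq.~\eqref{old} would contradict the threshold expansion or the hadronic inputs used here.

\section{Conclusion}\label{sec4}

Because $m_b$ is close to $3m_c$, triple-charm decays of bottom baryons are governed by the local operator in Eq.~\eqref{op}. It gives ${\cal B}(\Lambda_b\to\Xi_{cc}^+D^-)$ of order $10^{-8}$, more than four orders of magnitude below the previous estimate. It also fixes the pattern of the $\Xi_b^0$ decays and reproduces known results for $B^0$ decays.

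The inequality~\eqref{bound} is exact in the leading-order effective theory, whatever the soft FSI. Its numerical form~\eqref{ceiling} also depends on the valence approximation and the stated cutoffs. We have not calculated loop or power corrections to the operator, and they may change the rates by a factor of a few. Unless a resonance lies near $m_{\Lambda_b}$, these decays are too rare to provide tagged doubly charmed baryons at LHCb.

\appendix
\section{Color and spin factors}\label{appA}

Let $c$ be the charm quark from the weak vertex and $c'$ the one from the gluon. The initial $bu$ pair is a color antitriplet. The operator $T_1+T_2$ preserves this representation, and $T_1-T_2$ maps it to the sextet. The color factors of the two terms in Eq.~\eqref{k} are therefore
\begin{align}
X_s&=c_-(T_1-2T_2),\nonumber\\
X_t&=\tfrac32c_-(T_1+T_2)-\tfrac12c_+(T_1-T_2).
\end{align}
Give $c,d,q,c',\bar c$ the colors $\alpha,\gamma,\lambda,\rho,\tau$. Acting on the initial $\epsilon$ tensor and contracting with $T^a_{\rho\tau}$ gives
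\begin{align}
T_1&\to\tfrac12\big(\delta_{\alpha\tau}\epsilon_{\rho\gamma\lambda}-\tfrac13\delta_{\rho\tau}\epsilon_{\alpha\gamma\lambda}\big),\nonumber\\
T_2&\to\tfrac12\big(\delta_{\gamma\tau}\epsilon_{\alpha\rho\lambda}-\tfrac13\delta_{\rho\tau}\epsilon_{\alpha\gamma\lambda}\big).
\end{align}
The final tensors are $\epsilon_{\alpha\rho\lambda}\delta_{\gamma\tau}$ for $M$ and $\epsilon_{\alpha\rho\gamma}\delta_{\lambda\tau}$ for $B$. The contractions are $(T_1,T_2)=(-4,8)$ and $(4,4)$, to be divided by the normalization $6\sqrt3$. In units of $2/(3\sqrt3)$,
\begin{equation}\label{col}
(X_s,X_t)=\begin{cases}(-5c_-,\;3c_1)&\text{for }M,\\(-c_-,\;3c_-)&\text{for }B.\end{cases}
\end{equation}

Let $|s\rangle$ be the spin singlet and $\zeta$ the initial spinor. The initial spin state is $|\zeta\rangle_b|s\rangle_{uq}$, and
\begin{equation}\label{tele}
{}_{bu}\langle s|\;|\zeta\rangle_b|s\rangle_{uq}=-\tfrac12|\zeta\rangle_q .
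\end{equation}
The current $J^{ai\dagger}$ creates $\sqrt2\,\sigma^i_{c'}|s\rangle_{c'\bar c}$. The two terms in Eq.~\eqref{k} thus produce $-1/\sqrt2$ times
\begin{gather}
\boldsymbol\sigma_c\cdot\boldsymbol\sigma_{c'}\,\Phi\quad\text{and}\quad\boldsymbol\sigma_{c'}\cdot\boldsymbol\sigma_q\,\Phi,\\
\Phi=|s\rangle_{cd}|s\rangle_{c'\bar c}|\zeta\rangle_q .\nonumber
\end{gather}
The product $\boldsymbol\sigma\cdot\boldsymbol\sigma$ is twice the spin swap minus one. The spin-$1/2$ baryon $|\Xi\rangle$, with $cc'$ in a triplet, obeys
\begin{gather}
|s\rangle_{cq}|\zeta\rangle_{c'}=\tfrac12|s\rangle_{cc'}|\zeta\rangle_q+\tfrac{\sqrt3}2|\Xi\rangle,\nonumber\\
\langle\Xi|\boldsymbol\sigma_c|\Xi\rangle=\tfrac23\boldsymbol\sigma,\qquad
\langle\Xi|\boldsymbol\sigma_c|s\rangle_{cc'}|\zeta\rangle_q=-\tfrac1{\sqrt3}\boldsymbol\sigma .
\end{gather}
We project the meson on $\langle s|$ for $D$ and on $\langle s|\sigma^j$ for $D^*$, summing the three polarizations in quadrature. In units of $\sqrt3/2$, the overlaps of the two states are
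\begin{equation}\label{spin}
\begin{array}{c|cc}
&M&B\\ \hline
D&(0,\;1)&(1/2,\;3/2)\\
D^*&(1,\;-2)/\sqrt3&(1,\;-1)\sqrt3/2
\end{array}
\end{equation}
The scalar products of Eqs.~\eqref{col} and \eqref{spin} give Eq.~\eqref{a}. The two left-handed light fields supply a factor $1/2$, and the identical charm quarks a factor $\sqrt2$. The total prefactor is
\begin{equation}
\frac12\cdot\sqrt2\cdot\frac1{\sqrt2}\cdot\frac{\sqrt3}2\cdot\frac2{3\sqrt3}=\frac16 .
\end{equation}
Exchanging $d$ and $q$ gives the relative minus sign in Eq.~\eqref{amp}.

\section{The norm $N$ and the mesonic amplitude}\label{appB}

For each spin and color, the contraction of the created charm quark gives $n_c$, and that of a created left-handed light quark or antiquark gives $n_l/2$. Absorbing the valence $u$ quark gives $n_u/2$. States with and without a $\bar u$ are orthogonal, so their norms add.

When the $u$ quark is absorbed, Eq.~\eqref{tele} gives the state $-\frac12(X_s^aY_s^i+X_t^aY_t^i)$, where
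\begin{equation}
Y_s^i=\sigma_c^i|s\rangle_{cd}|\zeta\rangle_q,\qquad Y_t^i=|s\rangle_{cd}\,\sigma_q^i|\zeta\rangle_q .
\end{equation}
Summed over $i$, these are orthogonal with squared norm 3. The $d\leftrightarrow q$ swap has diagonal elements $3/2$ and off-diagonal elements $-3/2$ between them.

Let $e$ be the normalized color singlet of three quarks, and set $e_-=T_1e$ and $e_+=(T_2-T_3)e$. These are odd and even under the swap, with squared norms $4/3$ and $4$. Using $(T_1+T_2+T_3)e=0$,
\begin{align}
X_se&=c_-(2e_--e_+),\nonumber\\
X_te&=\tfrac34(c_--c_+)\,e_-+\tfrac14(3c_-+c_+)\,e_+ .
\end{align}
The direct term is
\begin{equation}
\tfrac34\big(\|X_se\|^2+\|X_te\|^2\big)=\tfrac14(37c_-^2+3c_+^2),
\end{equation}
multiplied by $n_cn_ln_u/4$. The Pauli exchange term is minus a non-negative density times $(61c_-^2+6c_-c_+-3c_+^2)/16$. It lowers $N$, so we drop it.

When a $\bar u$ is created, we need the trace over both slots. With $T_1\cdot T_2=-2/3$ on the antitriplet and $1/3$ on the sextet,
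\begin{align}
{\rm Tr}\,k^\dagger k&=3(28c_-^2+32c_+^2)+3(12c_-^2+48c_+^2)\nonumber\\
&=120(c_-^2+2c_+^2).
\end{align}
Averaging over the six $b$ states gives the direct term $5(c_-^2+2c_+^2)n_cn_l^2$.

For the exchange term we contract the color of $d$ with that of $b$. The two color factors in Eq.~\eqref{k} become $z_sT^a$ and $z_tT^a$, with
\begin{equation}
z_s=3c_2-c_1,\qquad z_t=3c_1+6c_2 .
\end{equation}
The color density matrix of $bq$ is $(1-\mathsf P)/6$. The exchange term is therefore minus a non-negative density times
\begin{equation}
{\rm Tr}\,k^\dagger k-12(z_s^2+z_t^2)=45c_-^2+210c_-c_+-15c_+^2 .
\end{equation}
It also lowers $N$. Both exchange terms are absent for $\Xi_b^0$. Inserting the two direct terms into Eq.~\eqref{bound} gives Eq.~\eqref{bound2}.

The same contraction describes the annihilation of $b\bar d$ in $\bar B^0$. In spin space it turns $\sigma_1^i\Pi$ into $-\sigma^i/2$ and $\Pi\sigma_1^i$ into $\sigma^i/2$, so the amplitude is proportional to $z_t-z_s=4c_1+3c_2$. The $c'\bar c$ pair is an octet, so the charmonium must be $c\bar c$. The color factor is $4/(3\sqrt3)$ and the chiral factor is $1/2$. The spin factor is $3/(2\sqrt2)$ for $\eta_cD$ and $-\delta^{jk}/(2\sqrt2)$ for $J/\psi D^*$. Their product gives Eq.~\eqref{meson}.

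\end{document}
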